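\documentclass[a4paper,12pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\ms}{\mathscr{C}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\test}{\mathcal{D}^\infty}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ps}[2]{\langle#1,#2\rangle}
\newcommand{\map}[1]{\textup{\textsf{[MP#1]}}}

\begin{document}
\title[Markov selections: a short proof]{Markov selections for the 3D
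stochastic Navier--Stokes equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 76D05; Secondary 60H15, 35Q30, 60J35}
\keywords{stochastic Navier--Stokes equations, Markov selections, strong
Feller property, coupling by change of measure}

\begin{abstract}
Flandoli and Romito proved that the three-dimensional Navier--Stokes equations
with additive noise have an almost sure Markov family of solutions, and that
every such family is strong Feller when the noise is non-degenerate. We give
short, self-contained proofs of both theorems, for the same class of solutions.

The selection is a lexicographic maximisation, and the exceptional times of the
energy inequality are handled by Fubini's theorem. The strong Feller property
comes from an explicit coupling and Girsanov's theorem. No truncated equation
and no derivative of the flow are needed, and one argument covers all
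regularities of the noise.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection*{General overview}
The randomly forced Navier--Stokes equations on the three-dimensional torus,
\[
\dot u+(u\cdot\nabla)u+\nabla p=\Delta u+\dot\eta,\qquad \Div u=0,
\]
have global weak solutions, but there is no uniqueness theorem for them. So
neither the Markov property nor continuous dependence on the initial condition
can be obtained in the usual way. Flandoli and Romito \cite{FR} recovered both
in the following form.
\begin{itemize}
\item For every trace-class covariance, zero included, one can choose a
solution for each initial condition so that the Markov property holds at almost
every time (\cite[Theorem 4.1]{FR}, Theorem \ref{t:markov} below).
\item If the noise is non-degenerate, \emph{every} such choice is strong Feller
on a space of regular initial conditions (\cite[Theorem 5.11]{FR}, Theorem
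\ref{t:feller} below).
\end{itemize}
We give a simpler proof of these two theorems. The notion of solution is that
of \cite{FR}, with all its energy inequalities. No result of \cite{FR} or of
its sequels is used. We rely only on textbook probability and on the basic
properties of the Stokes operator and of the trilinear form.

\subsection*{Some details on the proofs}
The main change is in the strong Feller property. In \cite{FR} one truncates
the non-linearity, solves the truncated equation globally, and estimates the
derivative of its flow in the Bismut--Elworthy--Li formula. The estimates split
into three cases according to the regularity of the noise, and one case needs
exponential moments.

Here we write down a shift of the noise that makes the solutions from two
nearby points meet at a small time $T$. Their difference is
$(1-t/T)\,r(t)$ and the shift has density $-r(t)/T$, where $r$ solves a
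quadratic parabolic equation. The local solution and $r$ are both given by the
contraction principle, from a single product estimate. Girsanov's theorem then
bounds the total variation distance between the two laws.

For the existence of a Markov selection we keep Krylov's idea and shorten its
implementation in two places. First, the argument of \cite{FR} shows that each
of infinitely many maximisations preserves a convex pre-Markov structure. We
compare an optimal solution with one competitor in the lexicographic order, and
convexity plays no role. Second, we observe that the relation ``the energy
inequalities hold for $P$ from time $s$'' is Borel in the pair $(P,s)$.
Disintegration and reconstruction then follow from Fubini's theorem, which
replaces the disintegration theory for almost sure super-martingales in
\cite[Appendix B]{FR}.

\subsection*{Comparison with the literature}
Markov selections go back to Krylov \cite{Kry}; see Stroock \& Varadhan
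\cite[Chapter 12]{SV}. The functionals that we maximise are theirs. Goldys,
R\"ockner \& Zhang \cite{GRZ} extended \cite{FR} to a general class of
equations, and Romito \cite{Rom1} to solutions with a path-wise energy
inequality; both use other notions of solution. Cardona \& Kapitanski
\cite{CK} reorganised Krylov's argument for convex families by means of
Strassen's theorem. The super-martingale appendix of \cite{FR} is still used in
later work, for instance in Breit, Feireisl \& Hofmanov\'a \cite{BFH}. Our
compactness and weak--strong uniqueness lemmas are condensed versions of
arguments in \cite{FR}; the second goes back to Serrin \cite{Ser}.

The first strong Feller selection is due to Da Prato \& Debussche \cite{DD}.
The closest later treatment of the second theorem is Romito \cite{Rom2}, which
again uses truncation and the Bismut--Elworthy--Li formula. It covers all
exponents $\alpha_0>0$ in Assumption \ref{a:nondeg}, as we do, and reaches
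weaker topologies than ours. We borrow from it the final passage from a small
non-exceptional time to an arbitrary time.

Girsanov's theorem was used to prove the strong Feller property by Maslowski \&
Seidler \cite{MS}. Coupling by change of measure is due to Arnaudon, Thalmaier
\& Wang \cite{ATW}, and drifts that become singular at the coupling time appear
in Wang \cite{Wan}. The coupling closest to ours is that of Wang \& Xu
\cite{WX} for \emph{hyperdissipative} equations. They prescribe the difference
$(1-t/T)e^{-tA}h$ and absorb the non-linear error into the noise. This is not
possible here (see Section \ref{ss:idea}), and the equation for $r$ is what
removes the obstacle. Hairer \& Mattingly \cite{HM} construct compensating
shifts for equations that may blow up, by integrating infinitesimal shifts
built from the derivative of the flow. Our shift is obtained in one step.

\subsection*{Layout of the paper}
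Section \ref{s:abstract} contains the selection principle and Section
\ref{s:mp} the martingale problem. The two theorems are proved in Sections
\ref{s:markov} and \ref{s:feller}. The standard analytic ingredients are proved
in the appendices: existence and compactness, weak--strong uniqueness, and the
product estimate.

\section{A selection principle}\label{s:abstract}

\subsection{Preliminaries}
Let $H\subset\mathcal E$ be separable Hilbert spaces with continuous injection.
Let $\Om=C([0,\infty);\mathcal E)$, with canonical process $\xi$, natural
filtration $(\B_t)_{t\ge0}$ and shifts $\theta_t\om=\om(t+\cdot)$. The set
$\Pr(\Om)$ of Borel probability measures on $\Om$ is a Polish space under weak
convergence. We say that $P\in\Pr(\Om)$ \emph{starts at} $x\in H$ if
$P[\xi_0=x]=1$ and $P[\xi_t\in H]=1$ for all $t$.

We write $P^{t,\om}\in\Pr(\Om)$ for a regular conditional distribution of
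$\theta_t$ given $\B_t$. Let $P$ start at $x$, and let $y\mapsto Q_y$ be a
Borel map on $H$ such that $Q_y$ starts at $y$. Then $P\otimes_tQ$ denotes the
law of a path that follows a $P$-distributed path $\om$ up to time $t$ and
continues with a $Q_{\om(t)}$-distributed one. It agrees with $P$ on $\B_t$,
and $(P\otimes_tQ)^{t,\om}=Q_{\om(t)}$.

\begin{definition}
Let $x\mapsto P_x$ be a Borel map on $H$ such that $P_x$ starts at $x$. It is an
\emph{almost sure Markov family} if, for every $x\in H$ and for Lebesgue-a.e.\
$t>0$,
\[
(P_x)^{t,\om}=P_{\om(t)}\qquad\text{for $P_x$-a.e.\ }\om .
\]
\end{definition}

\subsection{Existence of Markov selections}
\begin{theorem}\label{t:abstract}
For each $x\in H$ let $\ms(x)$ be a non-empty set of probability measures
starting at $x$. Assume the following.
\begin{enumerate}
\item[(S1)] \emph{Compactness.} If $x_k\to x$ in $H$ and $P_k\in\ms(x_k)$, then
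a subsequence of $(P_k)$ converges to an element of $\ms(x)$.
\item[(S2)] \emph{Disintegration.} If $P\in\ms(x)$ then, for a.e.\ $t$, we have
$P^{t,\om}\in\ms(\om(t))$ for $P$-a.e.\ $\om$.
\item[(S3)] \emph{Reconstruction.} If $P\in\ms(x)$, $t>0$, and
$y\mapsto Q_y\in\ms(y)$ is Borel, then $P\otimes_tQ\in\ms(x)$.
\end{enumerate}
Then there is an almost sure Markov family with $P_x\in\ms(x)$ for all $x\in H$.
\end{theorem}

\begin{proof}
\emph{Step 1: optimal measures.} Fix a countable family
$\mathcal F\subset C_b(\mathcal E)$ that determines probability measures on
$\mathcal E$. Enumerate $\{1,2,\dots\}\times\mathcal F$ as
$(\lambda_n,f_n)_{n\ge1}$, and define the continuous functions
\[
J_n(P)=\E^P\int_0^\infty e^{-\lambda_nt}f_n(\xi_t)\,dt .
\]
Call $P\in\ms(x)$ \emph{optimal} if it maximises the sequence $(J_n(P))_n$ over
$\ms(x)$ in the lexicographic order. The set $\ms^*(x)$ of optimal measures is
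obtained by maximising $J_1$, then $J_2$, and so on. It is a decreasing
intersection of non-empty compact sets, so it is non-empty and compact. A
bounded continuous function is determined by its Laplace transform at the
positive integers. Hence all elements of $\ms^*(x)$ have the same one-time
marginals.

\emph{Step 2: a Borel choice.} Call a compact-valued map $\mathscr K$
\emph{measurable} if $\{x:\mathscr K(x)\cap F\ne\emptyset\}$ is Borel for every
closed $F\subset\Pr(\Om)$. By (S1), $\ms$ is measurable. If $\mathscr K$ is
measurable and $J$ is continuous, then $m_F(x)=\max_{\mathscr K(x)\cap F}J$ is
Borel (with $\max\emptyset=-\infty$), because $m_F(x)\ge c$ exactly when
$\mathscr K(x)$ meets $F\cap\{J\ge c\}$. The set of maximisers of $J$ on
$\mathscr K(x)$ meets $F$ exactly when $m_F(x)=m_{\Pr(\Om)}(x)$, so it is
measurable too. By compactness, decreasing intersections preserve
measurability. Thus $\ms^*$ is measurable. By maximising further a sequence of
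continuous functions that separates the points of $\Pr(\Om)$, we obtain a Borel
map $x\mapsto P_x\in\ms^*(x)$.

\emph{Step 3: conditioning preserves optimality.} Let $P\in\ms^*(x)$, let $t$ be
as in (S2), and set $\Delta_n(\om)=J_n(P_{\om(t)})-J_n(P^{t,\om})$. Almost
surely the first non-zero term of $(\Delta_n(\om))_n$, if there is one, is
positive. Moreover
\[
J_n(P\otimes_tP_\cdot)-J_n(P)=e^{-\lambda_nt}\,\E^P[\Delta_n].
\]
Suppose that $P[\Delta_n\neq0]>0$ for some $n$, and take the least such $n$.
Then $\Delta_n\ge0$ a.s., so the difference above is positive for this index and
zero for all earlier ones. By (S3) this contradicts the optimality of $P$.
Therefore
\begin{equation}\label{e:optimal}
P^{t,\om}\in\ms^*(\om(t))\qquad\text{for $P$-a.e.\ }\om .
\end{equation}

\emph{Step 4: uniqueness.} By \eqref{e:optimal} and Step 1, every
$P\in\ms^*(x)$ satisfies
\[
\E^P[f(\xi_{t+s})\,|\,\B_t]=\E^{P_{\xi_t}}[f(\xi_s)]
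\]
for $t$ outside a null set, all $s\ge0$ and all bounded Borel $f$. By induction
on the number of times, two elements of $\ms^*(x)$ have the same
finite-dimensional distributions at times outside the union of their null sets.
Paths are continuous, so the two measures are equal. Thus $\ms^*(x)=\{P_x\}$,
and \eqref{e:optimal} is the almost sure Markov property.
\end{proof}

\section{The martingale problem}\label{s:mp}

\subsection{Notation and definition of solutions}
Let $\test$ be the space of smooth, divergence-free, mean-zero vector fields on
the torus $[0,1]^3$. Let $H$ be its closure in $L^2$, with norm $|\cdot|$, and
let $A=-\Delta$ be the Stokes operator. We set $V_\beta=D(A^{\beta/2})$,
$\|u\|_\beta=|A^{\beta/2}u|$ and $V=V_1$. Let $(e_j)$ be an orthonormal basis of
$H$ with $Ae_j=\mu_je_j$ and $\mu_j$ non-decreasing, so that
$\mu_j\asymp j^{2/3}$. Let $\Pi_N$ be the projection onto
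$H_N=\operatorname{span}\{e_1,\dots,e_N\}$.

Let $B(f,g)$ be the divergence-free part of $(f\cdot\nabla)g$. Integration by
parts and the H\"older and Sobolev inequalities give, for $f,g,h\in V$,
\begin{equation}\label{e:tri}
\begin{gathered}
\ps{B(f,g)}{h}=-\ps{B(f,h)}{g},\\
|\ps{B(f,g)}{h}|\le C|f|^{1/2}\|f\|_1^{1/2}\|g\|_1\|h\|_1 .
\end{gathered}
\end{equation}
With the viscosity normalised to $1$ as in \cite{FR}, the equation is
\[
du+\bigl(Au+B(u,u)\bigr)\,dt=\Q^{1/2}\,dW,
\]
where $W$ is a cylindrical Wiener process on $H$.

\begin{assumption}[Trace-class noise]\label{a:trace}
The operator $\Q$ is symmetric and non-negative on $H$, and
$\sigma^2=\Tr\Q<\infty$.
\end{assumption}

This assumption is in force from now on. We take $\mathcal E=V_{-2}=D(A)'$ in
Section \ref{s:abstract}, and extend $|\cdot|$ and $\|\cdot\|_1$ by $+\infty$ to
lower semi-continuous functions on $\mathcal E$. For $\varphi\in\test$, $n\ge1$
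and $0\le s\le t$, set
\begin{align*}
M^\varphi_t&=\ps{\xi_t-\xi_0}{\varphi}
 +\int_0^t\bigl(\ps{\xi_r}{A\varphi}-\ps{B(\xi_r,\varphi)}{\xi_r}\bigr)\,dr,\\
L^n_{s,t}&=|\xi_t|^{2n}+2n\int_s^t|\xi_r|^{2n-2}\|\xi_r\|_1^2\,dr,\\
R^n_{s,t}&=|\xi_s|^{2n}+n(2n-1)\sigma^2\int_s^t|\xi_r|^{2n-2}\,dr,
\end{align*}
and $E^n_t=L^n_{0,t}-R^n_{0,t}$. The process $M^\varphi$ is defined on paths in
$L^2_\loc([0,\infty);H)$. The functional $L^n_{s,t}$ is lower semi-continuous
in the path and in $t$.

An integrable adapted process $(Z_t)$ is an \emph{almost sure super-martingale}
if $\E[Z_t|\B_s]\le Z_s$ for $s=0$ and for a.e.\ $s>0$, and for all $t\ge s$.
The following is \cite[Definition 3.3]{FR}.

\begin{definition}\label{d:sol}
For $x\in H$, the set $\ms(x)$ of \emph{solutions starting at $x$} consists of
all $P\in\Pr(\Om)$ such that
\begin{itemize}
\item[\map1] $\xi\in L^\infty_\loc([0,\infty);H)\cap L^2_\loc([0,\infty);V)$
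almost surely;
\item[\map2] each $M^\varphi$ is a continuous square integrable martingale with
quadratic variation $t|\Q^{1/2}\varphi|^2$;
\item[\map3] $E^1$ is an almost sure super-martingale;
\item[\map4] $E^n$ is an almost sure super-martingale for each $n\ge2$;
\item[\map5] $\xi_0=x$ almost surely.
\end{itemize}
\end{definition}

By \map1, the paths of a solution are weakly continuous in $H$.

\subsection{Good times}
We call $s\ge0$ a \emph{good time} for $P\in\Pr(\Om)$ if
\begin{equation}\label{e:good}
\E^P[\uno_\Gamma L^n_{s,t}]\le\E^P[\uno_\Gamma R^n_{s,t}]<\infty
\qquad\text{for all }n\ge1,\ t\ge s,\ \Gamma\in\B_s .
\end{equation}
We shall work with the following two conditions.
\begin{itemize}
\item[(E)] $P[\xi_0=x]=1$, and $s=0$ and a.e.\ $s>0$ are good times for $P$.
\item[(W)] For all $\varphi\in\test$ and $s\le t$,
\begin{equation}\label{e:wiener}
\E^P\bigl[e^{i(M^\varphi_t-M^\varphi_s)}\,\big|\,\B_s\bigr]
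=e^{-\frac12(t-s)|\Q^{1/2}\varphi|^2}.
\end{equation}
\end{itemize}

\begin{lemma}\label{l:basic}
If $P$ satisfies \textup{(E)}, then for all $T,\rho>0$,
\begin{gather}
\sup_{t\le T}\E^P[L^n_{0,t}]\le C(n,T,\sigma)(1+|x|^{2n}),\label{e:moments}\\
P\Bigl[\sup_{t\le T}L^1_{0,t}>\rho\Bigr]\le\frac{|x|^2+\sigma^2T}{\rho},\label{e:maximal}
\end{gather}
and $\E^P[E^1_\tau]\le0$ for every bounded stopping time $\tau$ of the completed
filtration. Moreover, $P\in\ms(x)$ if and only if \textup{(E)} and \textup{(W)}
hold.
\end{lemma}

\begin{proof}
Since $\E^P|\xi_t|^{2n}\le\E^P[L^n_{0,t}]\le\E^P[R^n_{0,t}]$, the bound
\eqref{e:moments} follows by induction on $n$.

Along any finite set of good times in $[0,T]$ that contains $0$, the process
$L^1_{0,t}+\sigma^2(T-t)$ is a non-negative super-martingale. Apply Doob's
inequality and let the finite sets increase to a dense set. By lower
semi-continuity in $t$ we get \eqref{e:maximal}.

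Let $\tau\le T$. Take finite sets $D_k\subset(0,T+1]$ of good times, with mesh
tending to $0$ and $\max D_k>T$, and set $\tau_k=\min\{d\in D_k:d>\tau\}$. By
discrete optional stopping, $\E^P[E^1_{\tau_k}]\le0$. Now $\tau_k\to\tau$, and
$E^1$ is lower semi-continuous in time and bounded below by a constant on
$[0,T+1]$. Fatou's lemma gives $\E^P[E^1_\tau]\le0$.

For the last statement, note that $E^n_t-E^n_s=L^n_{s,t}-R^n_{s,t}$. So (E)
implies \map3--\map5, and it implies \map1 by \eqref{e:maximal}. Conversely, if
$P\in\ms(x)$, the induction above shows that all $L^n_{s,t}$ and $R^n_{s,t}$
are integrable, and (E) follows. Finally, by L\'evy's theorem \map2 says that
each $M^\varphi$ is a $(\B_t)$-Brownian motion of variance
$t|\Q^{1/2}\varphi|^2$. This is (W), since $M^\varphi$ is linear in $\varphi$.
\end{proof}

In particular, under any $P\in\ms(x)$ the process $M_t=\sum_jM^{e_j}_te_j$ is an
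$H$-valued $(\B_t)$-Wiener process with covariance $\Q$, and in each coordinate
\begin{equation}\label{e:weak}
\xi_t=x-\int_0^t\bigl(A\xi_s+B(\xi_s,\xi_s)\bigr)\,ds+M_t .
\end{equation}

\section{Markov selection for the Navier--Stokes equations}\label{s:markov}

\begin{theorem}\label{t:markov}
Under Assumption \ref{a:trace} there is an almost sure Markov family
$(P_x)_{x\in H}$ with $P_x\in\ms(x)$ for every $x\in H$.
\end{theorem}

We verify the hypotheses of Theorem \ref{t:abstract}. Appendix \ref{s:exist}
shows that $\ms(x)$ is non-empty and that (S1) holds. Properties (S2) and (S3)
rest on the next lemma. Fix a countable algebra $\mathscr A$ that generates the
Borel $\sigma$-field of $\Om$. Then the sets
$G_s=\{\om:\om(\cdot\wedge s)\in G\}$, $G\in\mathscr A$, form an algebra that
generates $\B_s$.

\begin{lemma}\label{l:borel}
A time $s$ is good for $P$ as soon as \eqref{e:good} holds for all $n$, all
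rational $t>s$ and all $\Gamma=G_s$ with $G\in\mathscr A$. Consequently the set
$\{(P,s):s\text{ is good for }P\}$ is Borel.
\end{lemma}

\begin{proof}
An inequality between finite measures extends from an algebra to the
$\sigma$-field it generates. For general $t\ge s$, take rational
$t_k\downarrow t$, and use Fatou's lemma on the left of \eqref{e:good} and
dominated convergence on the right. Each of the countably many conditions is
Borel in $(P,s)$, because the integrands are non-negative Borel functions of
$(s,\om)$.
\end{proof}

Likewise, by continuity, (W) reduces to countably many identities: take $s,t$
rational and $\varphi$ a finite rational combination of the $e_j$, and test
\eqref{e:wiener} against the sets $G_s$. We also note that composition with
$\theta_{t_0}$ turns $L^n_{s,t}$, $R^n_{s,t}$ and $M^\varphi_t-M^\varphi_s$ into
the same quantities for the times $t_0+s$ and $t_0+t$.

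\begin{lemma}
The family $(\ms(x))_{x\in H}$ has the disintegration property \textup{(S2)}.
\end{lemma}

\begin{proof}
Let $t_0$ be a good time for $P\in\ms(x)$, and write $P^\om=P^{t_0,\om}$. For
a.e.\ $\om$ we have $\om(t_0)\in H$ and $P^\om[\xi_0=\om(t_0)]=1$.

Suppose that $t_0+s$ is good for $P$. Apply \eqref{e:good} at that time to the
sets $\Gamma_0\cap\theta_{t_0}^{-1}G_s$, with $\Gamma_0\in\B_{t_0}$ arbitrary.
For each $n$, $t$ and $G$ this gives
\[
\E^{P^\om}[\uno_{G_s}L^n_{s,t}]\le\E^{P^\om}[\uno_{G_s}R^n_{s,t}]<\infty
\qquad\text{for a.e.\ }\om .
\]
By Lemma \ref{l:borel}, $s$ is good for a.e.\ $P^\om$. This applies to $s=0$ and
to a.e.\ $s$. By Fubini's theorem, a.e.\ $P^\om$ satisfies (E) with initial
point $\om(t_0)$. Testing \eqref{e:wiener} against the same sets shows that
a.e.\ $P^\om$ satisfies the countably many identities that make up (W).
\end{proof}

\begin{lemma}
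The family $(\ms(x))_{x\in H}$ has the reconstruction property \textup{(S3)}.
\end{lemma}

\begin{proof}
Let $\tilde P=P\otimes_{t_0}Q$. By Lemma \ref{l:borel} and Fubini's theorem,
$s=0$ and a.e.\ $s>0$ have the property that $s$ is good for $Q_{\om(t_0)}$ for
$P$-a.e.\ $\om$. Fix such an $s$ and a set $\Gamma\in\B_{t_0+s}$. Given the past
$\om$, the continuations that produce a path in $\Gamma$ form a set in $\B_s$.
Apply \eqref{e:good} for $Q_{\om(t_0)}$ to this set, and integrate in $\om$. The
result is finite by \eqref{e:moments} for $Q_{\om(t_0)}$ and for $P$. Hence
$t_0+s$ is good for $\tilde P$. In particular $t_0$ is.

Now let $s<t_0$ be good for $P$. For $t\le t_0$, \eqref{e:good} holds for
$\tilde P$ because $\tilde P=P$ on $\B_{t_0}$. For $t>t_0$, add the inequalities
for $(s,t_0)$ and $(t_0,t)$, and cancel the finite term
$\E^P[\uno_\Gamma|\xi_{t_0}|^{2n}]$. This proves (E).

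Identity \eqref{e:wiener} is inherited from $P$ when $t\le t_0$, and from the
$Q_y$ when $s\ge t_0$. When $s<t_0<t$ it follows by conditioning first on
$\B_{t_0}$.
\end{proof}

This completes the proof of Theorem \ref{t:markov}.

\section{Continuity of Markov selections in the initial condition}\label{s:feller}

\subsection{The main continuity result}
\begin{assumption}[Non-degenerate noise]\label{a:nondeg}
For some $\alpha_0>0$, the operator $A^{3/4+\alpha_0}\Q^{1/2}$ is an isomorphism
of $H$.
\end{assumption}

In \cite{FR} this is assumed with $\alpha_0>\frac16$, and continuity is proved
in the space $\W=V_{\max\{1+\alpha_0,\,1/2+2\alpha_0\}}$. We set
\[
a=\max\bigl\{1,\tfrac12+2\alpha_0\bigr\}.
\]
Then $\W$ is continuously embedded in $V_a$, and
\begin{equation}\label{e:a}
a\ge1,\qquad a<1+2\alpha_0,\qquad |\Q^{-1/2}f|\le C\|f\|_{a+1}.
\end{equation}

\begin{theorem}\label{t:feller}
Under Assumption \ref{a:nondeg}, let $(P_x)_{x\in H}$ be any almost sure Markov
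family with $P_x\in\ms(x)$, and set $\Ps_t\psi(x)=\E^{P_x}[\psi(\xi_t)]$. Then,
for every $t>0$ and $x\in V_a$,
\[
\lim_{\|y-x\|_a\to0}\ \sup_{|\psi|\le1}|\Ps_t\psi(y)-\Ps_t\psi(x)|=0,
\]
where $\psi$ ranges over Borel functions on $H$. In particular,
$\Ps_t\psi\in C_b(\W)$ for every bounded Borel $\psi$.
\end{theorem}

\subsection{The idea of the coupling}\label{ss:idea}
Let $u$ be the regular local solution from $x$, and set $\ell(t)=1-t/T$. We look
for a solution from $y$, driven by a shifted noise, of the form $u+\ell r$ with
$r(0)=y-x$. It meets $u$ at time $T$ whatever $r$ is. The issue is that
Girsanov's theorem requires the density of the shift to lie in
$L^2(0,T;V_{3/2+2\alpha_0})$, and $u$ itself is less regular than that. So no
term such as $B(u,r)$ can be put into the shift.

We therefore let $r$ take care of all the non-linear terms, by solving
\begin{equation}\label{e:r}
\dot r+Ar+B(u,r)+B(r,u)+B(\ell r,r)=0,\qquad r(0)=y-x .
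\end{equation}
All that remains for the shift is $\dot\ell\,r=-r/T$. This is admissible,
because parabolic smoothing gives $r\in L^2(0,T;V_{a+1})$.

\subsection{The coupling for a fixed noise}
For $T\le1$ define the Banach spaces
\[
Y=C([0,T];V_a),\qquad X=Y\cap L^2(0,T;V_{a+1}),
\]
where the norm of $X$ is the larger of the two norms. Set
\[
\Lambda F(t)=\int_0^te^{-(t-s)A}F(s)\,ds,\qquad b(f,g)=-\Lambda B(f,g).
\]
Appendix \ref{s:nonlinear} shows that, with $\kappa=C(a)\,T^{1/8}$,
\begin{equation}\label{e:b}
\begin{gathered}
\|b(f,g)\|_Y\le\kappa\|f\|_Y\|g\|_Y,\\
\|b(f,g)\|_X+\|b(g,f)\|_X\le\kappa\|f\|_Y\|g\|_X .
\end{gathered}
\end{equation}
Fix $\rho>0$ and set $K=\rho+3$. Choose $T_0=T_0(\rho)\le1$ so that
$\kappa K^2\le\frac12$ for $T\le T_0$, and fix such a $T$.

Let $\|x\|_a\le\rho$ and $\|\zeta\|_Y\le2$. By \eqref{e:b}, the right-hand side
of
\begin{equation}\label{e:mild}
u=e^{-tA}x+\zeta+b(u,u)
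\end{equation}
maps the ball $\|u\|_Y\le K$ into the ball of radius
$\rho+\|\zeta\|_Y+\frac12\le K$, with Lipschitz constant
$2\kappa K\le\frac12$. We denote its unique fixed point in this ball by
$U(x,\zeta)$. Like its Picard iterates, $U(x,\zeta)$ is Borel in $\zeta$ and
\emph{non-anticipative}: its restriction to $[0,t]$ depends only on that of
$\zeta$.

\begin{lemma}[Exact coupling]\label{l:coupling}
Let $\|x\|_a,\|y\|_a\le\rho$, $\|y-x\|_a\le\frac12$ and $\|\zeta\|_Y\le1$. There
is $r\in X$, Borel and non-anticipative in $\zeta$, such that
\[
\|r\|_X\le2\|y-x\|_a
\qquad\text{and}\qquad
U(x,\zeta)(T)=U\bigl(y,\zeta-T^{-1}\Lambda r\bigr)(T).
\]
\end{lemma}

\begin{proof}
Let $u=U(x,\zeta)$, so that $\|u\|_Y\le\rho+\frac32$, and let $h=y-x$. By
\eqref{e:b}, the map
\[
r\longmapsto e^{-tA}h+b(u,r)+b(r,u)+b(\ell r,r)
\]
has Lipschitz constant at most $\kappa(K+2)\le\frac12$ on the unit ball of $X$.
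Its value at $0$ has norm $\|e^{-tA}h\|_X\le\|h\|_a\le\frac12$. So it has a
fixed point $r$ with $\|r\|_X\le2\|h\|_a$, which is Borel and non-anticipative
because its Picard iterates are.

This $r$ solves \eqref{e:r}. Multiplying by $\ell$, we find that $w=\ell r$
solves
\[
\dot w+Aw+B(u+w,u+w)-B(u,u)=-r/T,\qquad w(0)=h .
\]
Add the mild form of this equation to \eqref{e:mild}:
\[
u+w=e^{-tA}y+\bigl(\zeta-T^{-1}\Lambda r\bigr)+b(u+w,u+w).
\]
Here $\|T^{-1}\Lambda r\|_Y\le\|r\|_Y\le1$ and $\|u+w\|_Y\le K$. Hence
$u+w=U(y,\zeta-T^{-1}\Lambda r)$. It remains to note that $w(T)=0$.
\end{proof}

\subsection{Comparison of two solutions at a small time}
Under any solution $P$ we can write $M=\Q^{1/2}W$, where $W$ is a cylindrical
$(\B_t)$-Wiener process. We complete the filtration and set
\[
z(t)=\int_0^te^{-(t-s)A}\Q^{1/2}\,dW_s .
\]
The factorisation criterion \cite[Section 5.3]{DZ} states that, for a bounded
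operator $G$, the process $\int_0^te^{-(t-s)A}G\,dW_s$ has a continuous version
in $H$ if $\int_0^1t^{-2\gamma}\|e^{-tA}G\|_{\mathrm{HS}}^2\,dt<\infty$ for some
$\gamma\in(0,\frac12)$. For $G=A^{a/2}\Q^{1/2}$ this integral is at most
$C\sum_j\mu_j^{a-5/2-2\alpha_0+2\gamma}$, which is finite when
$a+2\gamma<1+2\alpha_0$. By \eqref{e:a}, $z$ is therefore continuous in $V_a$.
Its law does not depend on the solution, and
\[
p(T):=P\Bigl[\sup_{t\le T}\|z(t)\|_a\ge1\Bigr]\downarrow0
\qquad\text{as }T\downarrow0 .
\]
We shall use the stopped process
\begin{equation}\label{e:stop}
\bar z=z(\cdot\wedge\tau),\qquad \tau=T\wedge\inf\{t:\|z(t)\|_a\ge1\}.
\end{equation}

The energy inequality identifies every solution with the regular one when the
noise is small. The proof is in Appendix \ref{s:ws}.

\begin{lemma}[Weak--strong uniqueness]\label{l:ws}
If $\|x\|_a\le\rho$ and $P\in\ms(x)$, then $\xi_T=U(x,z)(T)$ almost surely on
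the event $\{\|z\|_Y<1\}$.
\end{lemma}

The next estimate holds for arbitrary solutions, Markov or not.

\begin{proposition}\label{p:tv}
Let $T\le T_0(\rho)$, $\|x\|_a,\|y\|_a\le\rho$ and $\|y-x\|_a\le\frac12$. For
all $P\in\ms(x)$, $P'\in\ms(y)$ and all Borel $\psi$ with $|\psi|\le1$,
\[
\bigl|\E^P[\psi(\xi_T)]-\E^{P'}[\psi(\xi_T)]\bigr|
\le4p(T)+\Bigl(e^{c\|y-x\|_a^2/T^2}-1\Bigr)^{1/2},
\]
where $c$ depends only on $\Q$.
\end{proposition}

\begin{proof}
Under $P$, let $r$ be the adapted process given by Lemma \ref{l:coupling} with
$\zeta=\bar z$. Set $\tilde z=z-T^{-1}\Lambda r$ and $g=T^{-1}\Q^{-1/2}r$. By
\eqref{e:a},
\[
\int_0^T|g|^2\,dt\le\delta:=c\,\|y-x\|_a^2/T^2\qquad\text{almost surely.}
\]
By Girsanov's theorem \cite[Theorem 10.14]{DZ},
\[
D=\exp\Bigl(\int_0^T\ps{g}{dW}-\frac12\int_0^T|g|^2\,dt\Bigr)
\]
is a probability density, and $W-\int_0^\cdot g\,dt$ is a cylindrical Wiener
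process on $[0,T]$ under $D\cdot P$. Its stochastic convolution is $\tilde z$.
So $\tilde z$ has, under $D\cdot P$, the law of $z$. Also $\E^P[D^2]\le e^\delta$,
since $D^2$ is the exponential martingale of $2g$ multiplied by
$\exp\int_0^T|g|^2\,dt$.

Define $\Psi(\zeta)=\psi\bigl(U(y,\zeta)(T)\bigr)$ if $\|\zeta\|_Y\le2$, and
$\Psi(\zeta)=0$ otherwise. On the event $\{\|z\|_Y<1\}$ we have $\bar z=z$, and
Lemmas \ref{l:ws} and \ref{l:coupling} give
\[
\psi(\xi_T)=\Psi(\tilde z)\quad P\text{-a.s.},\qquad
\psi(\xi_T)=\Psi(z)\quad P'\text{-a.s.}
\]
The complementary event has probability $p(T)$ under both measures. Since
$\E^{P'}[\Psi(z)]=\E^P[D\,\Psi(\tilde z)]$, the difference to be estimated is at
most
\[
4p(T)+\E^P|1-D|\le4p(T)+(e^\delta-1)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:feller}]
Let $\rho=\|x\|_a+1$ and $0<T_1<\min\{t,T_0(\rho)\}$. Given $y$ with
$\|y-x\|_a\le\frac12$, choose $T\in(T_1/2,T_1)$ at which the Markov property
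holds for both $P_x$ and $P_y$. Then $\Ps_t\psi=\Ps_T(\Ps_{t-T}\psi)$ at these
two points. Proposition \ref{p:tv}, applied to $\Ps_{t-T}\psi$, gives
\[
\sup_{|\psi|\le1}|\Ps_t\psi(y)-\Ps_t\psi(x)|
\le4p(T_1)+\Bigl(e^{4c\|y-x\|_a^2/T_1^2}-1\Bigr)^{1/2}.
\]
Let $y\to x$, and then $T_1\to0$.
\end{proof}

\appendix

\section{Existence and compactness}\label{s:exist}

One lemma gives both (S1) and the existence of solutions.

\begin{lemma}\label{l:compact}
Let $x_k\to x$ in $H$, and let $P_k$ satisfy \textup{(E)} with initial point
$x_k$. Assume that, for each $N$, all but finitely many $P_k$ satisfy
\eqref{e:wiener} for every $\varphi\in H_N$. Then a subsequence of $(P_k)$
converges to an element of $\ms(x)$.
\end{lemma}

\begin{proof}
We first show tightness in the Polish space
$\mathcal U=\Om\cap L^2_\loc([0,\infty);H)$. Fix $T$. By \eqref{e:maximal}, the
event $\{\sup_{t\le T}L^1_{0,t}\le\rho\}$ has $P_k$-probability at least
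$1-C/\rho$, uniformly in $k$. On this event:
\begin{itemize}
\item the norm of $\xi-\Pi_N\xi$ in $C([0,T];V_{-2})\cap L^2(0,T;H)$ is at most
$C(\rho/\mu_N)^{1/2}$;
\item $\ps{\xi_t}{e_j}-M^{e_j}_t$ is Lipschitz in $t\le T$, with a constant that
depends only on $j$ and $\rho$.
\end{itemize}
For large $k$, $M^{e_j}$ is a Brownian motion of fixed variance. So the second
fact shows that $\Pi_N\xi$ is tight in $C([0,T];H_N)$ for each $N$. The first
fact then gives tightness of $\xi$.

By the theorems of Prokhorov and Skorokhod, along a subsequence there are random
variables $\xi^k$ with laws $P_k$ that converge a.s.\ in $\mathcal U$ to some
$\xi^\infty$. Let $P$ be the law of $\xi^\infty$; clearly $\xi^\infty_0=x$. Each
$M^\varphi_t$ is continuous on $\mathcal U$. Testing \eqref{e:wiener} against
bounded continuous functions of the path up to time $s$, we obtain it for $P$
and $\varphi\in\bigcup_NH_N$. By approximation, $P$ satisfies (W).

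By \eqref{e:moments} and Vitali's theorem, for all $n$ and $T$,
\[
\int_0^T\E\bigl||\xi^k_s|^{2n}-|\xi^\infty_s|^{2n}\bigr|\,ds\longrightarrow0 .
\]
Along a further subsequence the integrand tends to $0$ for all $n$ and a.e.\
$s$, and it does so at $s=0$ because $x_k\to x$. Take such an $s$ that is also
good for every $P_k$. Then $R^n_{s,t}(\xi^k)\to R^n_{s,t}(\xi^\infty)$ in $L^1$
for all $t\ge s$. Let $F\ge0$ be a bounded continuous function of the path up to
time $s$. By lower semi-continuity and Fatou's lemma,
\[
\E^P[FL^n_{s,t}]\le\liminf_k\E^{P_k}[FL^n_{s,t}]
\le\lim_k\E^{P_k}[FR^n_{s,t}]=\E^P[FR^n_{s,t}]<\infty .
\]
Hence $s$ is good for $P$, and (E) holds.
\end{proof}

Property (S1) is a special case of the lemma. To see that $\ms(x)$ is non-empty,
consider the Galerkin system in $H_k$,
\[
du+\bigl(Au+\Pi_kB(u,u)\bigr)\,dt=\Pi_k\Q^{1/2}\,dW,\qquad u(0)=\Pi_kx .
\]
Since $\ps{B(u,u)}{u}=0$, It\^o's formula shows that
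$|u|^{2n}+2n\int_0^\cdot|u|^{2n-2}\|u\|_1^2\,dt$ is a local martingale plus a
drift with density
\[
n|u|^{2n-2}\Tr(\Pi_k\Q)+2n(n-1)|u|^{2n-4}|\Q^{1/2}u|^2
\le n(2n-1)\sigma^2|u|^{2n-2}.
\]
By localisation and Fatou's lemma the solution is global, it has finite moments,
and every time is good for its law $P_k$. For $\varphi\in H_k$ we have
$M^\varphi_t(u)=\ps{\Q^{1/2}W_t}{\varphi}$, so \eqref{e:wiener} holds. Lemma
\ref{l:compact} applies with $x_k=\Pi_kx$.

\section{Weak--strong uniqueness}\label{s:ws}

\begin{proof}[Proof of Lemma \ref{l:ws}]
With $\bar z$ and $\tau$ as in \eqref{e:stop}, let $u=U(x,\bar z)$ and
$w=\xi-u$. The process $u$ is adapted, $\|u\|_1\le CK$, and $u$ solves
\eqref{e:weak} on $[0,\tau]$. On that interval,
\[
\dot w+Aw+B(\xi,\xi)-B(u,u)=0,\qquad w(0)=0 .
\]
Fix $t\le T$ and set $\eta=t\wedge\tau$. Apply It\^o's formula to $|\Pi_N\xi|^2$
and the chain rule to $|\Pi_Nw|^2$, and subtract. The stochastic integral has
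mean zero by \eqref{e:moments}, so
\begin{multline*}
\E^P\Bigl[|\Pi_N\xi_\eta|^2+2\int_0^\eta\|\Pi_N\xi\|_1^2\,ds
 -|\Pi_Nx|^2-\eta\Tr(\Pi_N\Q)\Bigr]\\
=\E^P\Bigl[|\Pi_Nw_\eta|^2+2\int_0^\eta\|\Pi_Nw\|_1^2\,ds\Bigr]\\
-2\,\E^P\int_0^\eta\bigl(\ps{B(\xi,\xi)}{\Pi_Nu}+\ps{B(u,u)}{\Pi_Nw}\bigr)\,ds .
\end{multline*}
By \eqref{e:tri} the last integrand is bounded by $C_K(1+\|\xi\|_1^2)$, which is
integrable. So we may let $N\to\infty$. The left-hand side tends to
$\E^P[E^1_\eta]$, which is at most $0$ by Lemma \ref{l:basic}. Using
\eqref{e:tri} again,
\begin{gather*}
\ps{B(\xi,\xi)}{u}+\ps{B(u,u)}{w}=\ps{B(\xi,w)}{u}-\ps{B(u,w)}{u}=\ps{B(w,w)}{u},\\
|\ps{B(w,w)}{u}|\le CK|w|^{1/2}\|w\|_1^{3/2}\le\|w\|_1^2+C_K|w|^2 .
\end{gather*}
Therefore
\[
\E^P|w_{t\wedge\tau}|^2\le2C_K\int_0^t\E^P|w_{s\wedge\tau}|^2\,ds .
\]
The left-hand side is bounded in $t$, by Lemma \ref{l:basic}. Gronwall's lemma
gives $w_\tau=0$ almost surely. On $\{\|z\|_Y<1\}$ we have $\tau=T$ and
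$\bar z=z$, which proves the claim.
\end{proof}

\section{The estimate on the non-linearity}\label{s:nonlinear}

We need only the classical product rule in Sobolev spaces, away from its
endpoint.

\begin{lemma}\label{l:product}
If $0\le\beta\le\min\{\beta_1,\beta_2\}$ and $d:=\beta_1+\beta_2-\beta>\frac32$,
then
\[
\|B(f,g)\|_{\beta-1}\le C\|f\|_{\beta_1}\|g\|_{\beta_2}.
\]
\end{lemma}

\begin{proof}
Let $f_l$, $g_m$, with $l,m\in\mathbb Z^3\setminus\{0\}$, be the Fourier
coefficients of $f$ and $g$. Since $f_l\cdot l=0$, the $k$-th coefficient of
$B(f,g)$ is bounded by $2\pi|k|\sum_{l+m=k}|f_l||g_m|$. If $|l|\le|m|$, then
\[
|k|^\beta\le2^\beta|m|^\beta\le2^\beta|l|^{\beta_1-d}|m|^{\beta_2},
\]
and a symmetric bound holds if $|m|\le|l|$. Set $F_l=|l|^{\beta_1}|f_l|$,
$G_m=|m|^{\beta_2}|g_m|$ and $\phi_l=|l|^{-d}$. The inequalities of Young and
Cauchy--Schwarz give
\[
\|B(f,g)\|_{\beta-1}\le C\|(\phi F)*G+F*(\phi G)\|_{\ell^2}
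\le C\|\phi\|_{\ell^2}\|F\|_{\ell^2}\|G\|_{\ell^2},
\]
and $\phi\in\ell^2$ because $d>\frac32$.
\end{proof}

\begin{proof}[Proof of \eqref{e:b}]
Since $a\ge1$, Lemma \ref{l:product} applies with $d=a+\frac34$ and gives
\begin{gather*}
\|B(f,g)\|_{a-7/4}\le C\|f\|_a\|g\|_a,\\
\|B(f,g)\|_{a-1}+\|B(g,f)\|_{a-1}\le C\|f\|_a\|g\|_{a+3/4}.
\end{gather*}
The operator $e^{-tA}$ maps $V_{a-7/4}$ to $V_a$ with norm at most $Ct^{-7/8}$.
Integrating in time gives the first bound in \eqref{e:b}.

For the second, the energy estimate for $\dot v+Av=F$ reads
$\|\Lambda F\|_X\le\|F\|_{L^2(0,T;V_{a-1})}$. Moreover
$\|g\|_{a+3/4}\le\|g\|_a^{1/4}\|g\|_{a+1}^{3/4}$, so H\"older's inequality gives
$\|g\|_{L^2(0,T;V_{a+3/4})}\le T^{1/8}\|g\|_X$. Combine these two facts with the
second product estimate above.
\end{proof}

\end{document}
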